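\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gotho}{\mathfrak{o}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\title{Global functions on \'etale schemes over perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

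\begin{document}
\maketitle

\begin{abstract}
Zelich has asked whether the ring of global functions on an \'etale scheme over a perfectoid ring is always formally perfectoid. We show that the answer is negative for every prime $p$, already for a union of two principal open subsets of the spectrum of a perfectoid domain. The $p$-adic completion of the ring of functions on such a subset can have an integral Tate algebra, in any set of variables, as a retract. The same example works for formal schemes and for perfectoid spaces. In the positive direction, for quasicompact and quasiseparated \'etale schemes over a $p$-torsion-free base, we show that the answer is affirmative when the $p^{1/p}$-torsion in the first cohomology of the structure sheaf is killed by some smaller power of $p$. The example shows that this threshold is sharp. The answer is also affirmative when the generic fibre is finite \'etale over a principal open subset.
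\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Perfectoid rings serve in mixed characteristic as substitutes for perfect rings, and many constructions which preserve perfectness also preserve the perfectoid condition up to $p$-adic completion. This paper concerns a construction for which the analogy breaks down. In this introduction, we recall the question, describe the results, compare them with earlier work, and indicate one case which we leave open.

\subsection{\'Etale schemes and their global functions}

Let $A$ be a perfectoid ring, let $V \to \Spec(A)$ be an \'etale morphism of schemes, and put $B = H^0(V, \calO_V)$. If $A$ has characteristic $p$, then Frobenius is an automorphism of the sheaf $\calO_V$, so $B$ is perfect. If $A$ is arbitrary but $V$ is affine, then the $p$-adic completion $\widehat{B}$ is perfectoid. Zelich \cite[Question~3.3.6]{zelich} asks whether $B$ is always \emph{formally perfectoid}, which we take to mean that $\widehat{B}$ is perfectoid.

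Modulo $p$, every section of $\calO_V$ has a $p$-th root modulo $p^{1/p}$, and this root is unique. The issue is whether the root lifts to $B$.

\subsection{Results}

Our main result (Theorem~\ref{T:main}) answers the question negatively. Let $K$ be a perfectoid field containing $\Qp(\mu_{p^\infty})$, with valuation ring $\gotho$ and maximal ideal $\gothm$. For any nonempty set $I$, we construct a perfectoid domain $A$ over $\gotho$ and elements $x,y \in A$ such that for $V = D(x) \cup D(y)$, the ring $\gotho\langle T_i: i \in I \rangle$ is a retract of $\widehat{B}$. Frobenius then fails to be surjective even on $B/\gothm B$, so the answer does not depend on the fine points of the definition. Nor can the statement be rescued by inverting $p$, or by completing $V$ before taking sections. Since $I$ is arbitrary, every $p$-adically complete $\gotho$-algebra is a quotient of some such $\widehat{B}$.

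The geometry behind the example is as follows. The function $T = (u-1)/x = (v-1)/y$ is defined on the quadric cone $y(u-1) = x(v-1)$ away from the plane $x=y=0$. It is a coordinate on the exceptional curve of a small resolution. Extracting $p$-power roots of $x,y,u,v$ makes the cone perfectoid, but has no effect on the exceptional curve, along which these four functions are constant. Since that curve has codimension $2$ in the resolution, every function on $V$ should extend across it. We prove this by also extracting roots of $T$, applying almost purity, and then taking Galois invariants.

We also give two positive results. The first (Theorem~\ref{T:threshold}) says that $\widehat{B}$ is perfectoid as soon as the obstructions to lifting $p$-th roots, which are always killed by $p^{1/p}$, are killed by some smaller power of $p$. In our example, there is an obstruction whose annihilator in $\gotho$ is exactly $p^{1/p}\gotho$ (Corollary~\ref{C:torsion}). The second (Theorem~\ref{T:principal}) covers, for instance, every quasicompact open subset of $\Spec(A)$ containing the generic fibre, when $A$ is $p$-torsion-free.

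\subsection{Contact with earlier work}

Alongside the question, Zelich \cite[\S 3.3]{zelich} singles out a class of schemes, including the spectra of absolute integral closures of local domains, for which sections over open subsets can be controlled. Theorem~\ref{T:main} shows that some hypothesis of this kind is needed.

It is well known that general limits of perfectoid rings need not be perfectoid, as one sees by taking Galois invariants. For limits which arise from open subsets, there are instead positive results: the Riemann extension theorem of Scholze \cite{scholze-torsion} and the perfectoid Abhyankar lemma of Andr\'e \cite{andre}. These concern bounded analytic functions, and work in almost mathematics with respect to the locus being removed. Our example realizes the first phenomenon inside the second setting, with the imperfect quotient lying over the removed locus.

The complement of a plane in the quadric cone is a classical example of a quasi-affine variety which is not affine. The main external inputs are the almost purity theorem of Scholze \cite{scholze} and Kedlaya--Liu \cite{kl}, which extends work of Faltings, and the theorem of Kedlaya--Liu on homomorphisms with dense image. They are stated in \S\ref{subsec:prelim}.

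\subsection{A further question}

In our example, the generic fibre $V[p^{-1}]$ is not affine. We do not know whether $\widehat{B}$ is perfectoid whenever $V$ is quasicompact and separated and $V[p^{-1}]$ is affine. Theorem~\ref{T:principal} treats only a special case of this.

\section{Perfectoid preliminaries}

We begin by collecting the results from the literature on which we rely.

\subsection{Perfectoid rings and Banach algebras}
\label{subsec:prelim}

\begin{convention}
Fix a prime $p$. For a ring or module $M$, write $\widehat{M}$ for the $p$-adic completion. A uniform Banach $\Qp$-algebra $\calA$ always carries its spectral norm, and $\calA^\circ$ denotes its unit ball. We use the term \emph{perfectoid ring} as in \cite[Definition~3.5]{bms}, and the term \emph{perfectoid Banach algebra} as in \cite[Definition~3.6.1]{kl}. In particular, a perfectoid Banach algebra is uniform.
\end{convention}

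\begin{prop} \label{P:bms}
The following statements hold.
\begin{enumerate}
\item[(a)] A perfectoid ring is $p$-adically complete, and contains a unit multiple of $p$ which admits a compatible system of $p$-power roots.
\item[(b)] Let $R$ be a $p$-torsion-free, $p$-adically complete ring containing an element $\varpi$ with $\varpi^p \in pR^\times$. Then $R$ is perfectoid if and only if the $p$-th power map $R/\varpi \to R/p$ is bijective.
\item[(c)] If $R$ is a $p$-torsion-free perfectoid ring, then $R[p^{-1}]$ is a perfectoid Banach algebra. If $\calA$ is a perfectoid Banach algebra, then $\calA^\circ$ is a perfectoid ring.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Lemmas~3.9, 3.10, 3.20, 3.21]{bms}.
\end{proof}

\begin{convention}
When working over a perfectoid ring, we fix roots as in Proposition~\ref{P:bms}(a). This gives elements $\pi^a$ for all nonnegative $a \in \ZZ[p^{-1}]$, with $\pi$ a unit multiple of $p$. We put $\varpi = \pi^{1/p}$.
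\end{convention}

\begin{theorem} \label{T:inputs}
Let $\calA$ be a perfectoid Banach algebra and let $\calB$ be a uniform Banach $\Qp$-algebra.
\begin{enumerate}
\item[(a)] The algebra $\calB$ is perfectoid if and only if there is a constant $c \in (0,1)$ such that for each $b \in \calB$, some $z \in \calB$ satisfies $|b - z^p| \leq c|b|$.
\item[(b)] If there is a bounded homomorphism $\calA \to \calB$ with dense image, then $\calB$ is perfectoid.
\item[(c)] Rational localizations of $\calA$ are perfectoid, and the structure presheaf on $\Spa(\calA, \calA^\circ)$ is a sheaf.
\item[(d)] Any finite \'etale $\calA$-algebra $\calA'$ is perfectoid. For each $c \in \calA$ with $|c| < 1$, multiplication by $c$ on $(\calA')^\circ$ factors $\calA^\circ$-linearly through a finite free $\calA^\circ$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
In \cite{kl}, see Proposition~3.6.2(c) for (a), Theorem~3.6.17(b) for (b), Theorems~3.6.14 and~3.6.15 for (c), and Theorems~3.6.21 and~5.5.9 for (d). Over a perfectoid field, (c) and (d) are also contained in \cite[Theorems~6.3 and~7.9]{scholze}.
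\end{proof}

\begin{lemma} \label{L:etale}
Let $A$ be a $p$-torsion-free perfectoid ring and let $V$ be an \'etale $A$-scheme. Then the $p$-th power map $\calO_V/\varpi \to \calO_V/p$ is an isomorphism of sheaves. In particular, the $p$-adic completion of an \'etale $A$-algebra is perfectoid.
\end{lemma}
\begin{proof}
Let $C$ be an \'etale $A$-algebra. The relative Frobenius of $C/p$ over $A/p$ is an isomorphism. The Frobenius of $A/p$ is the projection onto $A/\varpi$ followed by an isomorphism. Hence $C/\varpi \to C/p$ is bijective. Since $C$ is $p$-torsion-free, we may apply Proposition~\ref{P:bms}(b) to $\widehat{C}$.
\end{proof}

\section{A Kummer tower}
\label{sec:tower}

We next build a Banach algebra $P$ over a chart of the small resolution. Functions will be extended and evaluated inside this algebra.

\subsection{Construction of the tower}

\begin{hypothesis} \label{H:tower}
Throughout \S\ref{sec:tower} and \S\ref{sec:example}, let $K$ be a perfectoid field containing $\Qp(\mu_{p^\infty})$, such as the completion of the latter. Let $\gotho$, $\gothm$, $\kappa$ be its valuation ring, maximal ideal, and residue field. Fix a compatible system of primitive $p^n$-th roots of unity $\zeta_{p^n} \in K$, and fix a nonempty set $I$.
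\end{hypothesis}

\begin{defn}
Let $x$, $y$, and $T_i$ for $i \in I$ be indeterminates. Put
\[
u_i = 1 + xT_i, \qquad v_i = 1 + yT_i,
\]
and define
\[
R_0 = \gotho\bigl[x^{1/p^\infty}, y^{1/p^\infty}, T_i^{1/p^\infty}: i \in I\bigr]\bigl[u_i^{-1}, v_i^{-1}: i \in I\bigr].
\]
The elements $u_i, v_i$ have Gauss norm $1$, so the Gauss norm is a multiplicative norm on $R_0[p^{-1}]$ with unit ball $R_0$. Let $P_0$ be the completion of $R_0[p^{-1}]$, so that $P_0^\circ = \widehat{R}_0$. The $p$-th power map $R_0/\varpi \to R_0/p$ is bijective, so $P_0$ is perfectoid by Proposition~\ref{P:bms}.

For $J \subseteq I$ finite and $n \geq 0$, put
\[
P_{J,n} = P_0[X_i, Y_i: i \in J]/(X_i^{p^n} - u_i,\ Y_i^{p^n} - v_i: i \in J).
\]
Since $p, u_i, v_i$ are units in $P_0$, this is a finite \'etale $P_0$-algebra. It is free as a $P_0$-module. We write $u_i^{1/p^n}, v_i^{1/p^n}$ for the classes of $X_i, Y_i$, and view the $P_{J,n}$ as a direct system in the way this notation suggests.
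\end{defn}

\begin{lemma} \label{L:multiplicative}
The spectral norm on $P_{J,n}$ is multiplicative, and the transition maps are isometric.
\end{lemma}
\begin{proof}
Let $F$ be the completed fraction field of $P_0$. Let $F_0 \subset F$ be the closure of $K(x,y,T_i: i \in I)$; its residue field is $\kappa(x,y,T_i: i \in I)$. Let $F_1 \subset F$ be generated over $F_0$ by the $p$-power roots of $x$, $y$, and the $T_i$. Then $F_1$ is henselian of characteristic $0$ and dense in $F$. By Krasner's lemma, it is algebraically closed in $F$.

Suppose that $w = \prod_{i \in J} u_i^{a_i} v_i^{b_i}$ is a $p$-th power in $F$, and hence in $F_1$. By Kummer theory, for some $k \geq 1$ we have
\[
w^{p^{k-1}} = m h^{p^k},
\]
where $h \in F_0^\times$ and $m$ is a Laurent monomial in $x$, $y$, and the $T_i$. Necessarily $|h| = 1$, so we may pass to the residue field. Taking orders along the irreducible polynomials $1 + xT_i$ and $1 + yT_i$, we find that $p$ divides $a_i$ and $b_i$. Thus the $u_i$ and $v_i$ are independent in $F^\times/(F^\times)^p$. Since $F$ contains all $p$-power roots of unity, Kummer theory now shows that $F_{J,n} = P_{J,n} \otimes_{P_0} F$ is a field.

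Let $|\cdot|'$ be the unique extension to $F_{J,n}$ of the norm on $F$. Its restriction to $P_{J,n}$ is bounded and multiplicative, so $|z|' \leq |z|$ for $z \in P_{J,n}$. Conversely, let $X^N + c_1 X^{N-1} + \cdots + c_N$ be the characteristic polynomial of $z$ over $P_0$. By the Cayley--Hamilton theorem,
\[
|z| \leq \max_j |c_j|^{1/j} = |z|'.
\]
Hence the two norms agree, which yields both claims.
\end{proof}

\begin{defn}
Let $P$ be the completion of $\bigcup_{J,n} P_{J,n}$. By Lemma~\ref{L:multiplicative}, its norm is multiplicative, and
\[
P^\circ/p^k = \varinjlim_{J,n} P_{J,n}^\circ/p^k \qquad (k \geq 1).
\]
\end{defn}

\subsection{Extension across codimension two}

\begin{defn}
For $M$ a module over $\gotho[x,y]$, put
\[
H(M) = \ker\bigl(M[x^{-1}] \oplus M[y^{-1}] \to M[(xy)^{-1}]\bigr),
\qquad
H'(M) = \varprojlim_k H(M/p^k),
\]
where the arrow is the difference of the localization maps. These are the sections of $M$ over $D(x) \cup D(y)$ and over the $p$-adic formal completion of that open set, respectively. They are rings when $M$ is an $\gotho[x,y]$-algebra.
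\end{defn}

\begin{prop} \label{P:hartogs}
The natural map $P^\circ \to H'(P^\circ)$ is an isomorphism.
\end{prop}
\begin{proof}
Fix $k \geq 1$. For
\[
M = (\gotho/p^k)\bigl[x^{1/p^\infty}, y^{1/p^\infty}, T_i^{1/p^\infty}: i \in I\bigr],
\]
the map $M \to H(M)$ is bijective, as one sees from the basis of monomials. By exactness of localization, the same holds for $M = R_0/p^k = P_0^\circ/p^k$, and so for any finite free module over this ring.

Let $c \in \gothm$. By Theorem~\ref{T:inputs}(d), multiplication by $c$ on $M = P_{J,n}^\circ/p^k$ factors through such a free module. By functoriality, $c$ kills the kernel and cokernel of $M \to H(M)$. Since $H$ commutes with filtered direct limits, the kernel and cokernel of
\[
P^\circ/p^k \to H(P^\circ/p^k)
\]
are killed by $\gothm$.

We now pass to the limit over $k$. The kernel of $P^\circ \to H'(P^\circ)$ is killed by $\gothm$, so it is zero. Given $h = (h_k)_k \in H'(P^\circ)$ and a nonzero $c \in \gothm$, choose $z_k \in P^\circ/p^k$ mapping to $ch_k$. The difference between $z_k$ and the reduction of $z_{k+1}$ is killed by $c$. Hence the $cz_k$ form a compatible system, and $c^2 h \in P^\circ$.

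The ring $H'(P^\circ)$ is $p$-torsion-free, because it embeds into the product of the $p$-adic completions of the $p$-torsion-free rings $P^\circ[x^{-1}]$ and $P^\circ[y^{-1}]$. We may therefore view $h$ as an element of $P$, and it satisfies $|c^2h| \leq 1$ for every $c \in \gothm$. Since the value group of $K$ is dense, we get $|h| \leq 1$.
\end{proof}

\subsection{Evaluation of invariants}

\begin{defn}
For $i \in I$, let $\sigma_i$ be the $\gotho$-algebra automorphism of $R_0$ which takes $T_i^{1/p^n}$ to $\zeta_{p^n} T_i^{1/p^n}$ and fixes the roots of the other indeterminates. It fixes $u_j$ and $v_j$ for all $j \in I$. Extend it to $P_0$ by continuity, and then to $P_{J,n}$ by letting it fix $u_j^{1/p^n}$ and $v_j^{1/p^n}$. These extensions preserve the spectral norm, so they define an isometric automorphism $\sigma_i$ of $P$.

Let $Q$ be the completion of $K[T_i^{1/p^\infty}: i \in I]$ for the Gauss norm, with $\sigma_i$ acting by the same formula. Define a $K$-algebra homomorphism $\ev: P \to Q$ by
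\[
x^{1/p^n},\, y^{1/p^n} \mapsto 0, \qquad
T_i^{1/p^n} \mapsto T_i^{1/p^n}, \qquad
u_i^{1/p^n},\, v_i^{1/p^n} \mapsto 1.
\]
To see that this makes sense, note that the first two rules send $u_i$ and $v_i$ to $1$, and so define a map $R_0 \to Q^\circ$. We thus get compatible bounded homomorphisms $P_{J,n} \to Q$. These do not increase spectral norms, so they extend to $P$. The map $\ev$ commutes with each $\sigma_i$.
\end{defn}

\begin{lemma} \label{L:invariants}
If $z \in P^\circ$ is fixed by every $\sigma_i$, then $\ev(z)$ lies in the $p$-adic completion $\gotho\langle T_i: i \in I\rangle$ of $\gotho[T_i: i \in I]$.
\end{lemma}
\begin{proof}
The element $\ev(z) \in Q^\circ$ has a unique expansion $\sum_a c_a T^a$ with $c_a \in \gotho$. If the exponent $a_i$ is not an integer, then $\sigma_i$ multiplies $T^a$ by a root of unity different from $1$. Invariance then forces $c_a = 0$.
\end{proof}

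\section{Rings of functions which are not perfectoid}
\label{sec:example}

We now cut out the perfectoid cone inside $P$. We retain Hypothesis~\ref{H:tower}.

\subsection{The example}

\begin{defn} \label{D:example}
Let $\calA$ be the closure in $P$ of the $K$-subalgebra generated by
\[
x^{1/p^n}, \quad y^{1/p^n}, \quad u_i^{1/p^n}, \quad v_i^{1/p^n} \qquad (n \geq 0,\ i \in I).
\]
Put $A = \calA^\circ = \calA \cap P^\circ$ and $V = D(x) \cup D(y) \subset \Spec(A)$. Put
\[
B = H^0(V, \calO_V) = H(A), \qquad
B' = \varprojlim_k H^0(V, \calO_V/p^k) = H'(A).
\]
There is a natural map $\widehat{B} \to B'$. Since $y(u_i - 1) = x(v_i - 1)$ in $A$, the fractions $(u_i-1)/x$ and $(v_i-1)/y$ define an element $t_i \in B$.
\end{defn}

\begin{theorem} \label{T:main}
With notation as in Definition~\ref{D:example}, the following statements hold.
\begin{enumerate}
\item[(a)] The ring $A$ is a $p$-torsion-free perfectoid domain.
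\item[(b)] There is an $\gotho$-algebra homomorphism $\rho: B' \to \gotho\langle T_i: i \in I \rangle$ with $\rho(t_i) = T_i$ for all $i$. Consequently, $\gotho\langle T_i: i \in I \rangle$ is a retract of both $\widehat{B}$ and $B'$.
\item[(c)] Frobenius is not surjective on $B/\gothm B$ or on $B'/\gothm B'$. Neither $\widehat{B}$ nor $B'$ is a quotient of a perfectoid ring, and neither $\widehat{B}[p^{-1}]$ nor $B'[p^{-1}]$ is a perfectoid Banach algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be the completion, for the Gauss norm, of
\[
K\bigl[x^{1/p^\infty}, y^{1/p^\infty}, X_i^{1/p^\infty}, Y_i^{1/p^\infty}: i \in I\bigr],
\]
where now $x,y,X_i,Y_i$ are independent variables. It is perfectoid by Proposition~\ref{P:bms}. Sending $X_i^{1/p^n}$ to $u_i^{1/p^n}$ and $Y_i^{1/p^n}$ to $v_i^{1/p^n}$ gives a bounded homomorphism $S \to \calA$ with dense image. The norm on $\calA$ is multiplicative, so $\calA$ is a uniform Banach algebra and a domain. By Theorem~\ref{T:inputs}(b), it is perfectoid. Proposition~\ref{P:bms}(c) now yields (a).

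To prove (b), use Proposition~\ref{P:hartogs} to define
\[
\iota: B' = H'(A) \to H'(P^\circ) \cong P^\circ.
\]
Each $\sigma_j$ is an $\gotho[x,y]$-algebra automorphism of $P^\circ$ which fixes $A$ pointwise. By functoriality, it fixes the image of $\iota$ pointwise. Lemma~\ref{L:invariants} then shows that $\rho = \ev \circ \iota$ takes values in $\gotho\langle T_i: i \in I\rangle$.

In $P^\circ$ we have $u_i - 1 = xT_i$ and $v_i - 1 = yT_i$. Hence $t_i$ and $T_i$ have the same image in $H'(P^\circ)$, so $\iota(t_i) = T_i$ and $\rho(t_i) = T_i$. The homomorphism $\gotho[T_i: i \in I] \to B$ taking $T_i$ to $t_i$ extends to $p$-adic completions. The composition
\[
\gotho\langle T_i: i \in I\rangle \to \widehat{B} \to B' \xrightarrow{\rho} \gotho\langle T_i: i \in I\rangle
\]
is $p$-adically continuous and fixes every polynomial, so it is the identity. This proves (b).

By (b), each of the rings $B$, $\widehat{B}$, $B'$ surjects onto $\kappa[T_i: i \in I]$ as an $\gotho$-algebra. Frobenius is not surjective on the latter, whereas it is surjective modulo $p$ on any quotient of a perfectoid ring. This gives the integral assertions of (c). If $\widehat{B}[p^{-1}]$ or $B'[p^{-1}]$ were perfectoid, then $\gotho\langle T_i: i \in I\rangle[p^{-1}]$ would be perfectoid by Theorem~\ref{T:inputs}(b). Its unit ball $\gotho\langle T_i: i \in I\rangle$ would then be a perfectoid ring, which is impossible for the same reason.
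\end{proof}

Since an open immersion is \'etale, Theorem~\ref{T:main} gives a negative answer to \cite[Question~3.3.6]{zelich}. For this purpose it is enough to take $I$ to have one element.

\subsection{Some consequences}

\begin{cor}
Every $p$-adically complete $\gotho$-algebra $R$ is a quotient of the $p$-adic completion of $H^0(V,\calO_V)$, for some union $V$ of two principal open subsets of the spectrum of a perfectoid domain.
\end{cor}
\begin{proof}
Take $I$ to be the underlying set of $R$. Compose the surjection of Theorem~\ref{T:main}(b) with the map $\gotho\langle T_i: i \in I\rangle \to R$ taking $T_i$ to $i$.
\end{proof}

\begin{cor}
Let $\calU$ be the union of the rational subspaces $\{|x| = 1\}$ and $\{|y| = 1\}$ of the affinoid perfectoid space $\Spa(\calA, A)$. Then the Banach algebra $\calO(\calU)$ is not perfectoid.
\end{cor}
\begin{proof}
For $g \in A$, the ring of functions on $\{|g| = 1\}$ is obtained from $A[g^{-1}]$ by completing $p$-adically and inverting $p$. Taking $g = x, y, xy$ and using Theorem~\ref{T:inputs}(c), we find that $\calO(\calU) = B'[p^{-1}]$. Now apply Theorem~\ref{T:main}(c).
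\end{proof}

\begin{cor} \label{C:torsion}
With notation as in Definition~\ref{D:example}, the group $H^1(V,\calO_V)$ contains an element whose annihilator in $\gotho$ is exactly $\varpi\gotho$.
\end{cor}
\begin{proof}
Fix $i \in I$. By Lemma~\ref{L:etale}, there is a section $\tau \in H^0(V, \calO_V/\varpi)$ whose $p$-th power is $t_i$ modulo $p$. Let $\xi \in H^1(V,\calO_V)$ be its image under the connecting homomorphism for
\[
0 \to \calO_V \xrightarrow{\varpi} \calO_V \to \calO_V/\varpi \to 0.
\]
Then $\varpi\xi = 0$. Conversely, suppose that $c\xi = 0$ with $c \in \gotho$. Then $c\tau$ lifts to some $z \in B$. Since $\calO_V$ is $p$-torsion-free, we have $z^p - c^p t_i \in pB$, and so $\rho(z)^p \equiv c^p T_i \pmod{p}$. In a $p$-th power in $\gotho\langle T_j: j \in I\rangle$, the coefficient of $T_i$ is divisible by $p$. Hence $p$ divides $c^p$, and $c \in \varpi\gotho$.
\end{proof}

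\section{Rings of functions which are perfectoid}
\label{sec:positive}

We finish with two situations in which the question has an affirmative answer. This section does not use the notation of \S\ref{sec:tower} and \S\ref{sec:example}.

\subsection{Reduction to the generic fibre}

\begin{hypothesis}
Throughout \S\ref{sec:positive}, let $A$ be any $p$-torsion-free perfectoid ring, and let $V$ be a quasicompact and quasiseparated \'etale $A$-scheme. Put $B = H^0(V,\calO_V)$ and $\calB = \widehat{B}[p^{-1}]$.
\end{hypothesis}

\begin{lemma} \label{L:generic}
The following statements hold.
\begin{enumerate}
\item[(a)] The Banach algebra $\calB$ is uniform.
\item[(b)] If $z \in \calB$ and $z^p \in \widehat{B}$, then $z \in \widehat{B}$. In particular, $\widehat{B}$ contains every topologically nilpotent element of $\calB$.
\item[(c)] If $\calB$ is perfectoid, then so is $\widehat{B}$.
\end{enumerate}
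\end{lemma}
\begin{proof}
Choose a finite affine open covering $\{V_j\}$ of $V$, and put $C = \prod_j \calO(V_j)$. The quotient $C/B$ embeds into $\prod_{j,l} \calO(V_j \cap V_l)$, so it is $p$-torsion-free. It follows that $B/\varpi \to C/\varpi$ and $B/p^k \to C/p^k$ are injective. It also follows that $\widehat{B} \to \widehat{C}$ is injective with $p$-torsion-free cokernel. Thus $\calB$ is a closed subalgebra of $\widehat{C}[p^{-1}]$, and $\widehat{B} = \calB \cap \widehat{C}$. By Lemma~\ref{L:etale}, $\widehat{C}$ is perfectoid, so $\widehat{C}[p^{-1}]$ is uniform. This yields (a).

For $z$ as in (b), take the least $k \geq 0$ with $\varpi^k z \in \widehat{C}$. If $k > 0$, then $(\varpi^k z)^p \in p\widehat{C}$. By Proposition~\ref{P:bms}(b) we get $\varpi^k z \in \varpi\widehat{C}$, contrary to the choice of $k$. Hence $z \in \calB \cap \widehat{C} = \widehat{B}$. A topologically nilpotent element has some $p^n$-th power in $\widehat{B}$, so (b) follows.

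To prove (c), note that the $p$-th power map $B/\varpi \to B/p$ is injective, because this is true for $C$. It remains to check surjectivity. Let $b \in \widehat{B} \subseteq \calB^\circ$. Since $\calB^\circ$ is perfectoid, we can write
\[
b = z_0^p + \varpi^p b_1, \qquad b_1 = z_1^p + \varpi^p b_2
\qquad (z_0, z_1, b_1, b_2 \in \calB^\circ).
\]
By (b), the elements $\varpi^p b_1$, $\varpi z_1$, and $\varpi^p b_2$ lie in $\widehat{B}$. Then $z_0^p \in \widehat{B}$, so $z_0 \in \widehat{B}$ by (b) again. Therefore
\[
b = z_0^p + (\varpi z_1)^p + \varpi^p(\varpi^p b_2) \equiv (z_0 + \varpi z_1)^p \pmod{p\widehat{B}},
\]
and Proposition~\ref{P:bms}(b) applies.
\end{proof}

\subsection{Two criteria}

\begin{theorem} \label{T:threshold}
Suppose that for some $a \in \ZZ[p^{-1}]$ with $0 \leq a < 1/p$, every element of $H^1(V,\calO_V)$ killed by $\varpi = \pi^{1/p}$ is also killed by $\pi^a$. Then $\widehat{B}$ is perfectoid.
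\end{theorem}
\begin{proof}
Let $b \in B$. By Lemma~\ref{L:etale}, its reduction modulo $p$ is the $p$-th power of some $\tau \in H^0(V,\calO_V/\varpi)$. The obstruction to lifting $\tau$ to $B$ is an element of $H^1(V,\calO_V)$ killed by $\varpi$. By hypothesis, $\pi^a\tau$ therefore lifts to some $z \in B$, and then $z^p - \pi^{pa} b \in pB$. Since $\widehat{B}/p = B/p$, we conclude that for every $b \in \widehat{B}$ there exists $w \in \calB$ with
\[
|b - w^p| \leq |p|^{1-pa}.
\]
Here we have used that for $r \in \ZZ[p^{-1}]$, multiplication by $\pi^r$ scales the spectral norm by exactly $|p|^r$. This holds because $\pi/p$ is a unit of $A$.

Put $\eta = (1-pa)/2 > 0$. Given a nonzero $h \in \calB$, choose $r \in \ZZ[p^{-1}]$ so that $b = \pi^{pr}h$ satisfies $|p|^\eta \leq |b| < 1$. By Lemma~\ref{L:generic}(b), we have $b \in \widehat{B}$. For $w$ as above, $|b - w^p| \leq |p|^\eta |b|$, and so
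\[
|h - (\pi^{-r}w)^p| \leq |p|^\eta |h|.
\]
By Lemma~\ref{L:generic}(a) and Theorem~\ref{T:inputs}(a), $\calB$ is perfectoid. We conclude by Lemma~\ref{L:generic}(c).
\end{proof}

\begin{remark}
For $a = 1/p$, the hypothesis of Theorem~\ref{T:threshold} is empty and the conclusion fails by Theorem~\ref{T:main}. Corollary~\ref{C:torsion} exhibits a class responsible for the failure.
\end{remark}

\begin{theorem} \label{T:principal}
Suppose that for some $g \in A$, the ring $B[p^{-1}]$ is a finite \'etale algebra over $A[(pg)^{-1}]$. Then $\widehat{B}$ is perfectoid. In particular, this holds when $V$ is a quasicompact open subset of $\Spec(A)$ containing $\Spec(A[p^{-1}])$.
\end{theorem}
\begin{proof}
The element $g$ is invertible in $\calB$, so $p^k/g$ is power-bounded in $\calB$ for some $k \geq 0$. The map $A[p^{-1}] \to \calB$ therefore factors through the rational localization $\calA'$ of $A[p^{-1}]$ defined by $|p^k| \leq |g|$. By Theorem~\ref{T:inputs}(c,d), the finite \'etale $\calA'$-algebra
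\[
B[p^{-1}] \otimes_{A[(pg)^{-1}]} \calA'
\]
is perfectoid. Its natural map to $\calB$ is bounded, being an $\calA'$-linear map out of a finite projective module. The image contains the image of $B[p^{-1}]$, which is dense. By Lemma~\ref{L:generic}(a) and Theorem~\ref{T:inputs}(b), $\calB$ is perfectoid, and Lemma~\ref{L:generic}(c) gives the first claim.

For the second claim, global sections on $V$ commute with inverting $p$. Hence $B[p^{-1}] = A[p^{-1}]$, and we may take $g = 1$.
\end{proof}

\end{document}
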